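\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{prob}[definition]{Problem}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{claim}{Claim}[definition]
\newtheorem{lemma}[definition]{Lemma}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ran}{ran}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\PP}{\mathbb P}
\newcommand{\SSS}{\mathbb S}

\title{Normal $\Psi$-Spaces and Property (a)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Szeptycki and Vaughan proved that normal $\Psi$-spaces of cardinality less than $\mathfrak d$ have Matveev's property (a).
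They asked whether every normal $\Psi$-space has this property.
We show that the answer is independent of ZFC.

Assuming $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$, we construct a proper forcing extension with an almost disjoint family of cardinality $\aleph_1=\mathfrak d$ whose $\Psi$-space is normal and is not even selectively (a).
In particular, a normal almost disjoint family need not be soft.

We also extend the theorem of Szeptycki and Vaughan to countably paracompact $\Psi$-spaces and to separable normal Moore spaces.
\end{abstract}

\section{Introduction}

The spaces of Isbell and Mr\'owka translate topological questions into questions about families of sets of natural numbers.
This paper compares two properties of these spaces, normality and property (a).

We identify each $k\in\omega$ with $\{0,\dots,k-1\}$.
``Almost all'' means all but finitely many, and $a\subseteq^*b$ means that $a\setminus b$ is finite.
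All spaces are $T_1$.
We use the following notions.

\begin{itemize}
\item A family $\mathcal A$ of infinite subsets of $\omega$ is almost disjoint if distinct members have finite intersection. We write $\mathcal A^\perp$ for the collection of all $P\subseteq\omega$ whose intersection with each member of $\mathcal A$ is finite.
\item The space $\Psi(\mathcal A)$ has underlying set $\omega\cup\mathcal A$. The points of $\omega$ are isolated, and the sets $\{a\}\cup(a\setminus k)$, for $k\in\omega$, form a local base at $a\in\mathcal A$.
\item $\mathcal A$ is normal if $\Psi(\mathcal A)$ is normal. It is soft if some $P\in\mathcal A^\perp$ intersects every member of $\mathcal A$.
\item $\mathfrak d$ is the least cardinality of a cofinal subset of $\omega^\omega$ in the pointwise order, and $\mathfrak c=2^{\aleph_0}$.
\end{itemize}

Every $\Psi$-space is a separable, locally compact Moore space.
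It is well known that $\mathcal A$ is normal if and only if for every $f:\mathcal A\to2$ there is $g:\omega\to2$ such that, for each $a\in\mathcal A$, $g(m)=f(a)$ for almost all $m\in a$.
In that case $\mathcal A$ is a $Q$-set in the Cantor space $\mathcal P(\omega)$, that is, all of its subsets are relative $F_\sigma$ sets; see \cite{HH}.

For a cover $\mathcal U$ of $X$ and $P\subseteq X$, let $\St(P,\mathcal U)=\bigcup\{U\in\mathcal U:U\cap P\neq\emptyset\}$.
The first property below is due to Matveev \cite{Matveev}, and the second to Caserta, Di Maio and Ko\v cinac \cite{CDK}.

\begin{definition}
A space $X$ has \emph{property (a)} if for every open cover $\mathcal U$ and every dense $D\subseteq X$ there is $P\subseteq D$, closed and discrete in $X$, with $\St(P,\mathcal U)=X$.

It is \emph{selectively (a)} if for every sequence $(\mathcal U_k:k\in\omega)$ of open covers and every dense $D\subseteq X$ there are sets $P_k\subseteq D$, closed and discrete in $X$, with $\bigcup_k\St(P_k,\mathcal U_k)=X$.
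\end{definition}

Property (a) resembles normality in several ways.
It satisfies a version of Jones' Lemma \cite{Matveev}, and it holds in all monotonically normal spaces \cite{RSV}.
Nevertheless, normal spaces without property (a) were constructed by Just, Matveev and Szeptycki \cite{JMS} and by Pavlov \cite{Pavlov}.

For $\Psi$-spaces the property is combinatorial.
The space $\Psi(\mathcal A)$ has property (a) exactly when every family obtained by removing a finite set from each member of $\mathcal A$ is soft.
Szeptycki \cite{Sz} showed that the least cardinality of a non-soft family is the almost disjointness cardinal $\mathfrak{ap}$ studied by Brendle \cite{Brendle}.
Szeptycki and Vaughan \cite{SV} proved that every normal $\Psi$-space of cardinality less than $\mathfrak d$ has property (a).
They left the general case open.

\begin{prob}[\cite{SV}]\label{prob:SV}
If $\Psi(\mathcal A)$ is normal, does it have property (a)?
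\end{prob}

Later, da Silva \cite{daSilva} proved that every $\Psi$-space of cardinality less than $\mathfrak d$ is selectively (a).
See \cite[Section~5]{MdS} for an account of these results.

A counterexample to Problem~\ref{prob:SV} must be a $Q$-set of cardinality at least $\mathfrak d$.
Hence there is none if $\mathfrak d=\mathfrak c$, and in particular there is none under Martin's Axiom.
$Q$-sets of cardinality $\mathfrak d$ can be obtained by a method of Judah and Shelah \cite{JS}; see also Chodounsk\'y \cite{Ch}.

In Section~\ref{sec:zfc}, we show that the positive result below $\mathfrak d$ needs only countable paracompactness, and that it has a version for separable normal Moore spaces.

In Section~\ref{sec:model}, we prove our main result, that Problem~\ref{prob:SV} consistently has a negative answer.
We build an almost disjoint family under the Continuum Hypothesis (CH) and make it normal by iterating a tree version of the Judah--Shelah forcing.
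Most of the work goes into a preservation theorem, which shows that the iteration does not make the space selectively (a).

\subsection*{Summary of results}

\begin{itemize}
\item If ZFC is consistent, then so is the existence of a normal $\Psi$-space of cardinality $\aleph_1=\mathfrak d$ that is not selectively (a), and hence fails property (a) (Theorem~\ref{thm:main}). Thus Problem~\ref{prob:SV} is independent of ZFC, and the bound in the theorem of Szeptycki and Vaughan is optimal.
\item In the same model there is a normal almost disjoint family that is not soft.
\item In ZFC, property (a) holds in every countably paracompact $\Psi$-space of cardinality less than $\mathfrak d$, and in every separable normal Moore space with no closed discrete subset of cardinality $\mathfrak d$ (Theorem~\ref{thm:zfc}).
\end{itemize}

\section{On property (a) below $\mathfrak d$}\label{sec:zfc}

We attach a tree with finite levels to each point, by recording which members of a system of closed sets contain it.
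Rodrigues \cite{Rodrigues} uses trees of this kind to study second-countable Hausdorff $Q$-spaces.
Our use of them is close to Aurichi's proof that Menger spaces are $D$-spaces \cite{Aurichi}.

\begin{lemma}\label{lem:star}
Let $X$ be countably paracompact, let $D\subseteq X$ be countable and dense, and let $\mathcal U$ be an open cover of $X$.
Suppose that $Y=\bigcap_kG_k=\bigcap_k\overline{G_k}$ for some open sets $G_k$, $k\in\omega$, and that $|Y|<\mathfrak d$.
Then there is $P\subseteq D$, closed and discrete in $X$, with $Y\subseteq\St(P,\mathcal U)$.
\end{lemma}

\begin{proof}
Write $D=\{d_n:n\in\omega\}$ and $V_n=\St(\{d_n\},\mathcal U)$.
We define open sets $S_s$ for $s\in\omega^{<\omega}$, starting with $S_\emptyset=X$.
Given $S_s$, let $I_s=\{n:d_n\in S_s\}$.
Since $D$ is dense, the sets $V_n$ with $n\in I_s$ cover $\overline{S_s}$.
By countable paracompactness, there is a locally finite indexed family $(O_{s,n}:n\in I_s)$ of open sets covering $\overline{S_s}$, with $O_{s,n}\subseteq V_n$.
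Put
\[
S_{s\cat n}=S_s\cap O_{s,n}\cap G_{|s|}\quad\text{if }n\in I_s,
\qquad
S_{s\cat n}=\emptyset\quad\text{otherwise}.
\]
Then $Y\cap S_s\subseteq\bigcup_nS_{s\cat n}$.
By induction on $k$, the indexed family $(S_s:s\in\omega^k)$ is locally finite.

For $y\in Y$, the tree $T_y=\{s:y\in\overline{S_s}\}$ therefore has finite levels.
Choose $u_y\in\omega^\omega$ with $s(k)\leq u_y(k)$ whenever $s\in T_y$ and $k<|s|$.
As $|Y|<\mathfrak d$, there is $h\in\omega^\omega$ such that for every $y\in Y$ we have $h(k)>u_y(k)$ for some $k$.
Define
\[
T=\{s:\forall k<|s|\ s(k)\geq h(k)\},\qquad
P_s=\{d_n:n\in I_s\cap h(|s|)\},\qquad
P=\bigcup_{s\in T}P_s.
\]
Each $P_s$ is a finite subset of $S_s$.

Let $y\in Y$, and choose $z\in\omega^\omega$ with $y\in S_{z\res k}$ for all $k$.
Since $z\leq u_y$, there is a least $k$ with $z(k)<h(k)$.
Then $z\res k\in T$, $d_{z(k)}\in P_{z\res k}$ and $y\in V_{z(k)}$.
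Thus $Y\subseteq\St(P,\mathcal U)$.

Now let $y\in X$.
There is $k$ such that $y\notin\overline{S_s}$ for all $s\in T\cap\omega^k$.
This follows from the choice of $h$ if $y\in Y$, and from $Y=\bigcap_k\overline{G_k}$ otherwise.
By local finiteness, some neighborhood of $y$ misses all these $S_s$ and intersects $S_s$ for only finitely many $s$ of length less than $k$.
It contains only finitely many points of $P$.
Hence $P$ is closed and discrete.
\end{proof}

For normal $\Psi$-spaces, the following is the theorem of Szeptycki and Vaughan.

\begin{thm}\label{thm:zfc}
A space $X$ has property (a) in each of the following cases:
\begin{enumerate}[label=(\arabic*)]
\item $X$ is separable, first countable and countably paracompact, and $|X|<\mathfrak d$;
\item $X$ is a separable normal Moore space with no closed discrete subset of cardinality $\mathfrak d$.
\end{enumerate}
Consequently, if $\mathfrak d=\mathfrak c$, then all countably paracompact $\Psi$-spaces and all separable normal Moore spaces have property (a).
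\end{thm}

\begin{proof}
Fix an open cover $\mathcal U$ and a dense set $D$.
In both cases $X$ is separable and first countable, so we may shrink $D$ to a countable dense set.
For (1), apply Lemma~\ref{lem:star} with $Y=X$.

For (2), choose $U_y\in\mathcal U$ containing $y$, for each $y\in X$.
Moore spaces are $D$-spaces \cite{BW}, which means that for any such choice of neighborhoods there is a closed discrete $Y$ with $\bigcup_{y\in Y}U_y=X$.
By hypothesis, $|Y|<\mathfrak d$.
As $X$ is perfectly normal, it is countably paracompact and $Y$ has the form required in Lemma~\ref{lem:star}.
Apply that lemma to the cover consisting of $X\setminus Y$ and the sets $(U_y\setminus Y)\cup\{y\}$, for $y\in Y$.
The resulting set $P$ intersects $U_y$ for every $y\in Y$, so $\St(P,\mathcal U)=X$.

Finally, a separable space has no closed discrete subset of cardinality $\mathfrak c$ if it is normal, by Jones' Lemma, or if it is countably paracompact, by a theorem of Fleissner \cite{Fleissner}.
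\end{proof}

\section{A model with a normal $\Psi$-space without property (a)}\label{sec:model}

Throughout this section the ground model $V$ satisfies CH.
Stronger conditions are smaller.
We use two theorems of Shelah on countable support iterations; see \cite[Chapters III and VI]{Shelah} or \cite{Abraham}.

\begin{enumerate}[label=(F\arabic*)]
\item If every iterand is forced to be proper and $\omega^\omega$-bounding, then the iteration is proper and $\omega^\omega$-bounding.
\item Assume CH. If the iteration has length $\omega_2$ and every iterand is forced to be proper and of cardinality at most $\mathfrak c$, then the iteration has the $\aleph_2$-chain condition. Moreover, each proper initial segment forces CH and has a dense subset of cardinality at most $\aleph_1$.
\end{enumerate}

A \emph{bounding extension} is an extension of $V$ by a proper $\omega^\omega$-bounding forcing, possibly trivial.

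\subsection{The almost disjoint family}

We first isolate the property to be preserved.

\begin{definition}
A \emph{requirement} is a family $W=(W_s:s\in\omega^{<\omega})$ of subsets of $\omega$ such that $W_t\subseteq W_s$ whenever $s\subseteq t$.
Let $x\in\omega^\omega$ be strictly increasing.
\begin{enumerate}[label=(\arabic*)]
\item $W$ is \emph{valid} for $x$ if $\{x(2k):k\in\omega\}\subseteq^*W_{x\res n}$ for every $n$.
\item $x$ \emph{meets $W$ at $j$} if $j$ is odd or $x(j)\in W_{x\res j}$. It \emph{eventually meets} $W$ if it meets $W$ at almost all $j$.
\end{enumerate}
\end{definition}

If $x$ eventually meets $W$, then $W$ is valid for $x$, because the sets $W_{x\res n}$ decrease.
We will arrange and preserve many instances of the converse.

Fix $\pi:\omega\to\mathbb Q$ such that every rational number has infinitely many preimages, and put
\[
J_k=\{m\in\omega:\pi(m)=\pi(k)\}.
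\]
The sequence $(J_k:k\in\omega)$ lists every fiber of $\pi$ infinitely often.

\begin{lemma}\label{lem:family}
In $V$ there are strictly increasing $x_\alpha\in\omega^\omega$, for $\alpha<\omega_1$, such that the following hold for $a_\alpha=\{x_\alpha(2k):k\in\omega\}$ and $b_\alpha=\{x_\alpha(2k+1):k\in\omega\}$.
\begin{enumerate}[label=(A\arabic*)]
\item If $\beta<\alpha$, then $a_\alpha\cup b_\alpha\subseteq^*b_\beta$.
\item $x_\alpha(2k+1)\in J_k$ for all $k$, and the sequences $(\pi(x_\alpha(2k)):k\in\omega)$ converge to pairwise distinct irrationals $y_\alpha$.
\item If $\beta\leq\alpha$, then $a_\beta\cap J_{k+1}\subseteq x_\alpha(2k+1)$ for almost all $k$.
\item For each $h\in\omega^\omega$ and all sufficiently large $\alpha$, $x_\alpha(n+1)>h(x_\alpha(n))$ for almost all $n$.
\item For each requirement $W$ and all sufficiently large $\alpha$, if $W$ is valid for $x_\alpha$, then $x_\alpha$ eventually meets $W$.
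\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $\omega^\omega$ as $(h_\beta:\beta<\omega_1)$ and the requirements as $(W^\beta:\beta<\omega_1)$, and fix distinct irrationals $y_\alpha$.
At stage $\alpha$, write $\alpha$ as an increasing union of finite sets $F_n$.

By (A1) and (A2), every finite intersection of sets $b_\beta$ with $\beta<\alpha$ has infinite intersection with every fiber of $\pi$.
So there is a nonprincipal ultrafilter $\mathcal V$ containing all these $b_\beta$ and all the sets $U_n=\{m:|\pi(m)-y_\alpha|<2^{-n}\}$.
No $J_k$ belongs to $\mathcal V$, since $y_\alpha$ is irrational.
Likewise, $a_\beta\cap J_k$ is finite for all $\beta<\alpha$ and all $k$.

We define $x=x_\alpha$ recursively.
Choose $x(n)$ in every $b_\beta$ with $\beta\in F_n$.
If $n>0$, take it larger than $x(n-1)$ and than $h_\beta(x(n-1))$ for all $\beta\in F_n$.
In addition:
\begin{itemize}
\item if $n=2k+1$, take $x(n)\in J_k$ above all elements of $a_\beta\cap J_{k+1}$, for $\beta\in F_n$;
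\item if $n=2k$, take $x(n)\in U_n\setminus(J_0\cup\dots\cup J_k)$ such that, for all $\beta\in F_n$ and $j\leq n$,
\[
x(n)\in W^\beta_{x\res j}\iff W^\beta_{x\res j}\in\mathcal V.
\]
\end{itemize}
In the second case the admissible values form a member of $\mathcal V$.

Clauses (A1), (A2), (A4), and (A3) for $\beta<\alpha$, are immediate.
If $x(2j)\in J_{k+1}$, then $j\leq k$, which gives (A3) for $\beta=\alpha$.
If $\beta<\alpha$ and $W^\beta$ is valid for $x$, then every $W^\beta_{x\res j}$ belongs to $\mathcal V$.
Hence $x$ meets $W^\beta$ at every $n$ with $\beta\in F_n$, which gives (A5).
\end{proof}

Fix such a sequence.
By (A1), $\mathcal A=\{a_\alpha:\alpha<\omega_1\}$ is almost disjoint.
Clauses (A1)--(A4) remain true in every bounding extension.
In any such extension we consider the filter
\[
\mathcal T=\{C\subseteq\omega:\exists\beta<\omega_1\ b_\beta\subseteq^*C\}.
\]

\begin{definition}
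Work in a bounding extension.
A \emph{submodel} is a countable $N\prec H(\theta)$, for a large regular $\theta$, that contains $\pi$, $(x_\alpha:\alpha<\omega_1)$ and the forcing under discussion.
Given $N$, we always write
\[
\delta=N\cap\omega_1,\qquad x=x_\delta,\qquad a=a_\delta,
\]
and ``valid'' means valid for this $x$.
\begin{enumerate}[label=(\arabic*)]
\item $N$ is \emph{good} if $x$ eventually meets every valid requirement that belongs to $N$.
\item A sequence $(Z_n:n\geq n_0)$ is \emph{predictable} if there is a function $Z\in N$ with domain $\omega^{<\omega}$ such that $Z_n=Z(x\res n)$ for all $n\geq n_0$.
\end{enumerate}
\end{definition}

By (A5) and elementarity, every submodel in $V$ is good.
By (A1), $\ran x\subseteq^*C$ for all $C\in\mathcal T\cap N$.
The next lemma is a uniform version of this last fact, and it does not need goodness.

\begin{lemma}\label{lem:tower}
Let $N$ be a submodel in a bounding extension.
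\begin{enumerate}[label=(\arabic*)]
\item If $(C_k:k\in\omega)\in N$ is a sequence in $\mathcal T$, then $\{x(j):j>n\}\subseteq C_{x(n)}$ for almost all $n$.
\item If $(C_n)$ is a predictable sequence in $\mathcal T$, then $x(n)\in C_n$ for almost all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $\beta,h\in N$ with $b_\beta\setminus h(k)\subseteq C_k$ for all $k$.
By elementarity, $\delta$ is sufficiently large for $h$ in the sense of (A4).
Since $\ran x\subseteq^*b_\beta$, the conclusion follows.

For (2), let $C_n=Z(x\res n)$ with $Z\in N$.
We may assume that all values of $Z$ lie in $\mathcal T$.
Apply (1) to the sets $C'_k=\bigcap\{Z(s):s\text{ is strictly increasing with values at most }k\}$, and note that $C'_{x(n)}\subseteq C_{n+1}$.
\end{proof}

\subsection{The iterands}

Judah and Shelah \cite{JS} force with partial functions whose domains grow along a tower.
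We use trees, so that the bits of the generic real may depend on earlier bits, as they do in Shelah's forcing from \cite{ShelahUI}.
This will allow us to treat different branches independently.

Here a \emph{tree} is a nonempty $p\subseteq2^{<\omega}$ that is closed under initial segments and has no maximal nodes.
For $t\in p$, let $p[t]$ be the set of nodes of $p$ comparable with $t$.
For $e<2$, put
\[
A^e(p)=\{m\in\omega:\forall t\in p\cap2^m\ \ t\cat e\in p\},
\qquad
\Sp(p)=A^0(p)\cap A^1(p).
\]

\begin{definition}
In a bounding extension, let $f:\omega_1\to2$.
The forcing $\SSS(f)$, ordered by inclusion, consists of the trees $p$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item $\Sp(p)\in\mathcal T$;
\item $a_\alpha\subseteq^*A^{f(\alpha)}(p)$ for every $\alpha<\omega_1$.
\end{enumerate}
\end{definition}

If $p$ is a condition, so is each $p[t]$, and finite unions of conditions are conditions.
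The forcing is separative, since $p[t]$ is incompatible with $q$ when $t\in p\setminus q$.
Let $\dot g$ name the unique common branch of the trees in the generic filter $G$.
If $p\in G$ and $t\subseteq g$, then $p[t]\in G$.

Let $D^\alpha$ be the set of conditions $p$ for which there is $k$ such that $t(m)=f(\alpha)$ whenever $t\in p$, $m\in a_\alpha$ and $k\leq m<|t|$.
Any tree contained in a finite union of members of $D^\alpha$ satisfies (S2) for $\alpha$.

\begin{lemma}\label{lem:iterand}
In a bounding extension, let $f:\omega_1\to2$.
\begin{enumerate}[label=(\arabic*)]
\item Each $D^\alpha$ is dense and open. Hence $\SSS(f)$ forces that $\dot g(m)=f(\alpha)$ for almost all $m\in a_\alpha$.
\item $\SSS(f)$ is proper and $\omega^\omega$-bounding.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), given $p$, choose $k$ with $a_\alpha\setminus k\subseteq A^{f(\alpha)}(p)$.
Remove from $p$ all nodes that take the value $1-f(\alpha)$ somewhere on $a_\alpha\setminus k$.
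The result is a tree $p'$ with $A^e(p)\setminus a_\alpha\subseteq A^e(p')$ for $e<2$.
As $a_\alpha$ is disjoint from $b_\alpha$ and almost disjoint from the other $a_\beta$, the tree $p'$ is a condition in $D^\alpha$.

For (2), let $N$ be a submodel containing $f$ and a condition $p$.
Enumerate the dense open sets in $N$ as $(D_i:i\in\omega)$.
The set $B=\ran x\cap\Sp(p)$ is cofinite in $\ran x$.
We construct conditions $p=r_0\supseteq r_1\supseteq\cdots$ in $N$ and integers $k_0<k_1<\cdots$ such that $B\subseteq\Sp(r_i)$, the trees $r_i$ and $r_{i+1}$ have the same nodes of length $k_i+1$, and $r_{i+1}[t]\in D_i$ for each such node $t$.

Given $r_i$, work in $N$.
For each $k$, choose below each $r_i[t]$, $t\in r_i\cap2^{k+1}$, a member of $D_i$, and let $r^k$ be the union of these.
By Lemma~\ref{lem:tower}(1), there are arbitrarily large $k$ such that all elements of $B$ above $k$ lie in $\Sp(r^k)$.
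The other elements of $B$ lie in $\Sp(r^k)$ because $r^k$ and $r_i$ agree up to length $k+1$.
Let $k_i$ be such a $k$ and put $r_{i+1}=r^{k_i}$.

Then $q=\bigcap_ir_i$ is a tree with $B\subseteq\Sp(q)$.
This gives (S1), and also (S2) for $\alpha\geq\delta$.
For $\alpha<\delta$, (S2) holds because $D^\alpha$ is one of the $D_i$.
So $q\leq p$ is a condition, and for each $i$ a finite subset of $D_i\cap N$ is predense below $q$.
This proves (2).
\end{proof}

\subsection{Runs and priorities}\label{subsec:priority}

To keep a submodel good, we must make $x$ eventually meet every valid requirement of the extension.
We do not know in advance which names will denote valid requirements.
We therefore try to meet all of them, and we abandon one only after forcing that it, or one of higher priority, is invalid.
This is the finite injury method of computability theory.

In this subsection we work in a bounding extension, $N$ is a submodel, and $\PP\in N$ is an arbitrary forcing.

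\begin{definition}
A \emph{list} is a finite sequence $L=(\dot W^i:i<l)$ of $\PP$-names in $N$, each forced to be a requirement.
A \emph{guide} is a name $\dot C\in N$ for a subset of $\omega$ such that:
\begin{enumerate}[label=(G\arabic*)]
\item $\PP\Vdash a\subseteq^*\dot C$;
\item $\{m:r\nVdash m\notin\dot C\}\in\mathcal T$ for every $r\in\PP$.
\end{enumerate}
A \emph{state} is a pair $(p,n)\in(\PP\cap N)\times\omega$, and $n$ is its \emph{time}.
\begin{enumerate}[label=(\arabic*)]
\item We write $(p',n')\leq_{L,\dot C}(p,n)$ if $p'\leq p$, $n'\geq n$, and for every $j$ with $n\leq j<n'$, $p'$ forces that $x(j)\in\dot C$ and that $x$ meets every member of $L$ at $j$.
\item $(p,n)$ is \emph{$(L,\dot C)$-viable} if there is a predictable sequence $(p_j:j\geq n)$, called a \emph{run}, with $p_n=p$ and $(p_{j+1},j+1)\leq_{L,\dot C}(p_j,j)$ for all $j\geq n$.
\item An \emph{$(L,\dot C)$-cut} of $(p,n)$ at $i<l$ is an $(L\res i,\dot C)$-viable state $(p',n')\leq_{L\res i,\dot C}(p,n)$ such that $p'$ forces that $\dot W^0,\dots,\dot W^i$ are not all valid.
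\end{enumerate}
The name $\check\omega$ is a guide, and we omit it from the notation.
\end{definition}

The relation $\leq_{L,\dot C}$ is transitive.
Statements that mention $x$ or $a$ are understood in the full forcing relation, since these objects do not belong to $N$.

Fix $L$ and $\dot C$.
The following construction follows all attempts to build a run, allowing each attempt to drop a final segment of the list at any time.
For $i\leq l$ and $s\in\omega^{<\omega}$, let $\dot Z^i_s$ name $\dot C\cap\bigcap_{j<i}\dot W^j_s$ if $|s|$ is even, and $\dot C$ if $|s|$ is odd.
A \emph{selector} is a function $\nu$ that chooses an extension $\nu(r,i,s,m)$ of $r$ forcing $m\in\dot Z^i_s$, whenever there is one.

Let $\nu\in N$ be a selector, and let $\Gamma\in N$ assign a finite subset of $\PP$ to each $s\in\omega^{<\omega}$.
For $i\leq l$, put $\Gamma^i(\emptyset)=\Gamma(\emptyset)$ and
\begin{align*}
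\Gamma^i(s\cat m)&=\Gamma(s\cat m)\cup\{\nu(r,j,s,m):i\leq j\leq l,\ r\in\Gamma^j(s),\ \nu(r,j,s,m)\text{ is defined}\},\\
E^i(s)&=\{m:\forall r\in\Gamma^i(s)\ \ r\nVdash m\notin\dot Z^i_s\},\\
\widetilde E^i_s&=\bigcap_{t\subseteq s}E^i(t).
\end{align*}
These definitions do not mention $x$, so each $\widetilde E^i$ is a requirement in $N$.
Write $\Gamma_n$, $\Gamma^i_n$ and $E^i_n$ for the values at $s=x\res n$.

\begin{lemma}\label{lem:derived}
The sets just defined have the following properties.
\begin{enumerate}[label=(E\arabic*)]
\item The sets $\Gamma^0_n\supseteq\dots\supseteq\Gamma^l_n\supseteq\Gamma_n$ are finite. If $r'\in\Gamma^i_{n'}$, then $(r',n')\leq_{L\res i,\dot C}(r,n)$ for some $n\leq n'$ and $r\in\Gamma_n$.
\item If $x(j)\in E^i_j$ for all $j\geq n$, then $(r,n)$ is $(L\res i,\dot C)$-viable for every $r\in\Gamma^i_n$.
\item If $i<l$ and $\widetilde E^{i+1}$ is not valid, then some member of some $\Gamma^{i+1}_n$ forces that $\dot W^0,\dots,\dot W^i$ are not all valid.
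\item If $i=0$ or $n$ is odd, then $E^i_n\in\mathcal T$. If moreover $\dot C=\check\omega$, then $E^i_n=\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (E1) follows by induction on the time, and (E4) follows from (G2).

For (E2), put $p_n=r$ and $p_{j+1}=\nu(p_j,i,x\res j,x(j))$.
Inductively $p_j\in\Gamma^i_j$, so $p_{j+1}$ is defined.
The same recursion can be carried out in $N$ along every $s$, with an arbitrary value when it breaks down.
Hence the sequence is predictable, and it is a run.

For (E3), choose $n$ with $a\not\subseteq^*E^{i+1}_n$.
As $\Gamma^{i+1}_n$ is finite, one of its members forces infinitely many elements of $a$ out of $\dot Z^{i+1}_{x\res n}$.
By (G1), this condition forces $a\not\subseteq^*\bigcap_{j\leq i}\dot W^j_{x\res n}$.
\end{proof}

Goodness is used through the following dichotomy.

\begin{lemma}\label{lem:dichotomy}
Suppose that $N$ is good.
Let $L$ be a list, $\dot C$ a guide, and $(\Gamma_n)$ a predictable sequence of finite subsets of $\PP$.
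Then at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item for almost all $n$, every state $(r,n)$ with $r\in\Gamma_n$ is $(L,\dot C)$-viable;
\item some state $(r,n)$ with $r\in\Gamma_n$ has an $(L,\dot C)$-cut.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a selector in $N$, and a function $\Gamma\in N$ witnessing predictability whose values are finite subsets of $\PP$.
For each $k$, apply the construction above after replacing $\Gamma(s)$ by $\emptyset$ for $|s|<k$.
Denote the results by $\Gamma^{i,k}_n$, $E^{i,k}_n$ and $\widetilde E^{i,k}$.
The sets $\Gamma^{i,k}_n$ decrease as $k$ increases, and they are empty for $n<k$.

By (E4), $\widetilde E^{0,0}$ is valid.
Let $i\leq l$ be largest such that $\widetilde E^{i,k}$ is valid for some $k$, and fix such a $k$.
There is $k'\geq k$ with
\[
x(n)\in E^{i,k}_n\qquad\text{for all }n\geq k'.
\]
For even $n$ this uses goodness, and for odd $n$ it uses (E4) and Lemma~\ref{lem:tower}(2).
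If $i=l$, then (a) follows from (E2).

Otherwise $\widetilde E^{i+1,k'}$ is not valid.
By (E3), there are $n'\geq k'$ and $r'\in\Gamma^{i+1,k'}_{n'}\subseteq\Gamma^{i,k}_{n'}$ such that $r'$ forces that $\dot W^0,\dots,\dot W^i$ are not all valid.
By (E1) and (E2), $(r',n')$ is a cut at $i$ of some $(r,n)$ with $r\in\Gamma_n$.
\end{proof}

We now describe the bookkeeping.
Fix a sequence $(\dot R^i:i\in\omega)$ of names for requirements, each belonging to $N$.
For $\tau\in2^{<\omega}$, let $L_\tau$ list the $\dot R^i$ with $\tau(i)=1$, in increasing order of $i$.

\begin{definition}
A \emph{position} is a triple $(p,n,\tau)$, where $(p,n)$ is a state and $\tau\in2^{<\omega}$.
It is \emph{$\dot C$-viable} if $(p,n)$ is $(L_\tau,\dot C)$-viable.
A \emph{move} from $(p,n,\tau)$ to $(p',n',\tau')$ is one of the following.
\begin{itemize}
\item An \emph{advance}: $\tau'=\tau$ and $(p',n')\leq_{L_\tau}(p,n)$.
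\item An \emph{addition}: $\tau'=\tau\cat1$ and $(p',n')=(p,n)$.
\item An \emph{injury at $i$}, where $\tau(i)=1$: here $\tau'=(\tau\res i)\cat0$, $(p',n')\leq_{L_{\tau'}}(p,n)$, and $p'$ forces that the $\dot R^j$ with $j\leq i$ and $\tau(j)=1$ are not all valid.
\end{itemize}
\end{definition}

Thus an $(L_\tau,\dot C)$-cut of $(p,n)$ gives an injury that leads to a $\dot C$-viable position with a shorter list.

\begin{lemma}\label{lem:next}
Suppose that $N$ is good.
Let $\dot C$ and $\dot C'$ be guides, let $(p,n,\tau)$ be $\dot C$-viable, and let $D\in N$ be dense and open in $\PP$.
Then finitely many moves, including an addition, lead to a $\dot C'$-viable position $(p',n',\tau')$ such that $p'\in D$, $n'>n$, and $p'\Vdash x(j)\in\dot C\cup\dot C'$ whenever $n\leq j<n'$.
\end{lemma}

\begin{proof}
Let $(p_j:j\geq n)$ be a run.
Using a choice function in $N$, pick $r_j\leq p_j$ in $D$.
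Put $\Gamma_j=\{r_j\}$ for $j>n$ and $\Gamma_j=\emptyset$ for $j\leq n$.
An advance and an addition lead to $(r_j,j,\tau\cat1)$.
Apply Lemma~\ref{lem:dichotomy} to $L_{\tau\cat1}$ and $\dot C'$.
For some $j>n$, either this position is $\dot C'$-viable, or a cut gives one further move to a position as required.
\end{proof}

We say that a sequence of requirements $(W^i:i<l)$ is \emph{obeyed from $n$} if, whenever $i<l$ and $W^0,\dots,W^i$ are all valid, $x$ meets $W^i$ at every $j\geq n$.

\begin{lemma}\label{lem:priority}
Consider an infinite sequence of moves starting at $(p,n,\tau)$, where $\tau$ is constantly $1$ and has length $l$.
Suppose that there are infinitely many additions and that the times tend to infinity.
Let $R^i$ be the interpretation of $\dot R^i$ in an extension where all statements forced in these moves are true.
Then $x$ eventually meets every valid $R^i$, and $(R^i:i<l)$ is obeyed from $n$.
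\end{lemma}

\begin{proof}
The binary strings converge to some $\tau^*\in2^\omega$.
Indeed, suppose that their first $i$ digits have stabilized.
Then there are no further injuries below $i$.
After the next addition the digit at $i$ is always defined, and it changes at most once, from $1$ to $0$.

If $\tau^*(i)=1$, then $\dot R^i$ belongs to all lists from some point on.
So $x$ eventually meets $R^i$, and in particular $R^i$ is valid.

If $\tau^*(i)=0$, consider the last injury at $i$.
No injury below $i$ occurs after it, since that would erase the digit at $i$, and another injury at $i$ would be needed to restore the value $0$.
So at that moment the string extends $\tau^*\res i$.
The $R^j$ with $j<i$ and $\tau^*(j)=1$ are valid, so the injury shows that $R^i$ is not valid.
This proves the first assertion.

Finally, let $i<l$ and suppose that $R^0,\dots,R^i$ are valid.
Then no injury occurs at any $j\leq i$.
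Hence $\dot R^i$ belongs to every list, and $x$ meets $R^i$ at every $j\geq n$.
\end{proof}

\subsection{Preservation of good submodels}

We first treat a single iterand.
We carry out a priority construction along each branch of a perfect tree.
To be a condition, this tree must also satisfy (S2) for the ordinals $\alpha>\delta$, which $N$ does not see.
The guides serve this purpose.

\begin{lemma}\label{lem:single}
In a bounding extension, let $N$ be a good submodel containing $f:\omega_1\to2$.
Let $L$ be a list of $\SSS(f)$-names, and let $(p,n)$ be $L$-viable.
Then there is an $N$-generic condition $q\leq p$ forcing that $N[\dot G]$ is good and that $L$ is obeyed from $n$.
\end{lemma}

\begin{proof}
Let $(\dot R^i:i\in\omega)$ begin with $L$ and include all names in $N$ for requirements.
Let $(D_k:k\in\omega)$ list each dense open subset of $\SSS(f)$ in $N$ infinitely often.

Consider the functions $\chi_U\circ\pi:\omega\to2$, where $U$ is a finite union of open intervals with rational endpoints.
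Each of them belongs to $N$.
Let $\Phi=\{\phi_i:i\in\omega\}$ consist of those that take the value $f(\delta)$ at almost all points of $a$.
By (A2), for every finite $F\subseteq\omega_1$ there is $\phi\in\Phi$ that takes the value $f(\alpha)$ at almost all points of $a_\alpha$, for each $\alpha\in F$.

For $\phi\in\Phi$, let $\dot C_\phi\in N$ name $\{m:\dot g(m)=\phi(m)\}$.
This is a guide: (G1) follows from Lemma~\ref{lem:iterand}(1), and the set in (G2) contains $\Sp(r)$.
We say \emph{$\phi$-viable} for $\dot C_\phi$-viable.
By Lemma~\ref{lem:next}, finitely many moves lead from $(p,n,\tau)$, where $\tau$ is constantly $1$ and has the length of $L$, to a $\phi_0$-viable position $c_\emptyset$.

Let $\phi,\psi\in\Phi$ and $k\in\omega$, and let $c$ be a $\phi$-viable position with time $n_c$.
Call a position $(p',n',\tau')$ a \emph{$(\phi,\psi,k)$-successor} of $c$ if:
\begin{enumerate}[label=(\roman*)]
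\item it is $\psi$-viable, $p'\in D_k$ and $n'>n_c$;
\item it is reached from $c$ by finitely many moves, including an addition;
\item $p'\Vdash\dot g(x(j))\in\{\phi(x(j)),\psi(x(j))\}$ whenever $n_c\leq j<n'$ and $x(j)\notin J_k$.
\end{enumerate}

\begin{claim}
There is $u=u(c,\phi,\psi,k)\in\omega$ with the following property.
For every odd $j$ with $x(j)\in J_k$ and $x(j)>u$, there are $t\in2^{x(j)}$ and two $(\phi,\psi,k)$-successors of $c$ with time $j+1$ whose conditions $p^0,p^1$ satisfy $p^e=p^e[t\cat e]$.
\end{claim}

\begin{proof}[Proof of the claim]
Successors exist by Lemma~\ref{lem:next}.
Choose one, $(p',n',\tau')$, whose list is as short as possible, and let $(p_j:j\geq n')$ be a run witnessing that it is $\psi$-viable.
For odd $j\geq n'$ with $x(j)\in J_k\cap\Sp(p_j)$, let $t$ be the leftmost node of $p_j$ of length $x(j)$, and put
\[
\Gamma_{j+1}=\{p_j[t\cat0],\,p_j[t\cat1]\}.
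\]
Let all other terms of the sequence be empty.
The sequence is predictable.

If $r\in\Gamma_{j+1}$, then $(r,j+1,\tau')$ is reached from $(p',n',\tau')$ by an advance, because $j$ is odd.
It satisfies (iii), because the run follows $\dot C_\psi$ and $x(j)\in J_k$.
Hence an $(L_{\tau'},\dot C_\psi)$-cut of $(r,j+1)$ would give a successor of $c$ with a shorter list, which is impossible.
By Lemma~\ref{lem:dichotomy}, for almost all $j$ the positions $(r,j+1,\tau')$ with $r\in\Gamma_{j+1}$ are $\psi$-viable, and so they are successors of $c$.
Finally, $x(j)\in\Sp(p_j)$ for almost all $j$, by Lemma~\ref{lem:tower}(2).
\end{proof}

Fix a node and a pair of successors for each tuple $(c,\phi,\psi,k,j)$ as in the claim.
For $m\in\omega$, let $K_m$ be the smallest set of positions that contains $c_\emptyset$ and contains the pair chosen for $(c,\phi,\psi,k,j)$ whenever
\[
c\in K_m,\qquad\phi,\psi\in\{\phi_0,\dots,\phi_m\},\qquad k\leq m,\qquad x(j)\leq m.
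\]
Each position produces finitely many new ones, with larger times that are at most $m+1$.
So $K_m$ is finite, and $K_m\subseteq K_{m+1}$.
Let $h(m)$ bound all defined values $u(c,\phi,\psi,k)$ with $c\in K_m$, $\phi,\psi\in\{\phi_0,\dots,\phi_{m+1}\}$ and $k\leq m+1$.

By (A1), (A2) and (A4), there are $\gamma>\delta$ and $k_0\in\omega$ such that $d(k)=x_\gamma(2k+1)$ satisfies
\[
d(k)\in b_\delta\cap J_k\quad\text{and}\quad d(k+1)>h(d(k))\qquad(k\geq k_0).
\]
Note that $d(k)\geq k$.
Choose $\psi_k\in\{\phi_0,\dots,\phi_k\}$ for $k\geq k_0$, with $\psi_{k_0}=\phi_0$, such that for each $\alpha\in[\delta,\gamma]$,
\begin{equation}\label{eq:rules}
\psi_k\text{ is constantly }f(\alpha)\text{ on }a_\alpha\setminus k,\text{ for almost all }k.
\end{equation}
To do so, write $[\delta,\gamma]$ as an increasing union of finite sets $F_i$.
For each $i$, pick a member of $\Phi$ that equals $f(\alpha)$ at almost all points of $a_\alpha$, for all $\alpha\in F_i$.
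Use these functions in turn, passing to the next one only when $k$ exceeds its index in $\Phi$ and its finitely many exceptional points.

We now define positions $c_\sigma$, with conditions $p_\sigma$, and nodes $t_\sigma$, for $\sigma\in2^{<\omega}$.
Writing $k=k_0+|\sigma|$, we maintain that $c_\sigma$ is $\psi_k$-viable and belongs to $K_{d(k)}$.
Given $c_\sigma$, we have $d(k+1)=x(j)\in J_{k+1}$ for an odd $j$, and
\[
d(k+1)>h(d(k))\geq u(c_\sigma,\psi_k,\psi_{k+1},k+1).
\]
Let $t_\sigma$ and $c_{\sigma\cat0},c_{\sigma\cat1}$ be the node and the pair chosen for $(c_\sigma,\psi_k,\psi_{k+1},k+1,j)$.

Then $t_\sigma\in p_\sigma$ and $t_\sigma\cat e\subseteq t_{\sigma\cat e}$.
Let $q$ be the tree of all initial segments of the nodes $t_\sigma$.
We have
\[
\Sp(q)=\{d(k):k>k_0\},\qquad q[t_\sigma]\subseteq p_\sigma,\qquad q\subseteq\bigcup_{\sigma\in2^i}p_\sigma\quad(i\in\omega).
\]

\begin{claim}
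The tree $q$ is a condition.
\end{claim}

\begin{proof}[Proof of the claim]
As $b_\gamma\subseteq^*\Sp(q)$, we have (S1), and also (S2) for $\alpha>\gamma$.
For $\alpha<\delta$, the set $D^\alpha$ equals $D_k$ for some $k>k_0$, so $q$ is contained in a finite union of members of $D^\alpha$.

Let $\delta\leq\alpha\leq\gamma$, and let $m\in a_\alpha$ be sufficiently large.
Then $m=x(j)$ for some $j$, and $d(k)<m\leq d(k+1)$ for some large $k>k_0$.
By (A3), $m\notin J_{k+1}$.
By \eqref{eq:rules}, $\psi_k(m)=\psi_{k+1}(m)=f(\alpha)$.
If $|\sigma|=k-k_0$ and $e<2$, then $j$ is at least the time of $c_\sigma$ and less than the time of $c_{\sigma\cat e}$.
So (iii) gives $p_{\sigma\cat e}\Vdash\dot g(m)=f(\alpha)$.
This means that every node of $p_{\sigma\cat e}$ of length greater than $m$ takes the value $f(\alpha)$ at $m$.
These trees cover $q$, so $m\in A^{f(\alpha)}(q)$.
\end{proof}

Clearly $q\leq p$.
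Let $G$ be generic with $q\in G$.
There is $z\in2^\omega$ with $t_{z\res i}\subseteq g$ for all $i$, and then $p_{z\res i}\in G$ for all $i$.
By (i), $G$ is $N$-generic, so $N[G]$ is a submodel with the same $\delta$.
The moves leading to $c_\emptyset$, followed by those leading through the positions $c_{z\res i}$, satisfy the hypotheses of Lemma~\ref{lem:priority}.
Every requirement in $N[G]$ is one of the $R^i$.
Hence $N[G]$ is good and $L$ is obeyed from $n$.
\end{proof}

We turn to iterations.
Let $\langle\PP_\xi,\SSS(\dot f_\xi):\xi<\omega_2\rangle$ be a countable support iteration in $V$, with limit $\PP_{\omega_2}$, where $\dot f_\xi$ is a $\PP_\xi$-name for a function from $\omega_1$ to $2$.
By induction, Lemma~\ref{lem:iterand} and (F1) show that every $\PP_\xi$ is proper and $\omega^\omega$-bounding.
The argument below follows the pattern of the preservation theorems of Shelah \cite[Chapter~XVIII]{Shelah} and Goldstern \cite{Goldstern}, with runs in the role of interpretations of names.

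Fix a submodel $M\in V$ containing the iteration.
Call $q\in\PP_\eta$, for $\eta\in M$, \emph{good} if it is $M$-generic and forces that $M[\dot G_\eta]$ is good.
If $G_\eta$ contains such a condition, then $M[G_\eta]\cap V=M$.
In particular, $\delta$ and $x$ are the same for $M$ and $M[G_\eta]$.

For $\eta\leq\lambda$, let $\PP_\lambda/G_\eta=\{p\in\PP_\lambda:p\res\eta\in G_\eta\}$, ordered as in $\PP_\lambda$.
Its generic filters over $V[G_\eta]$ are the $\PP_\lambda$-generic filters extending $G_\eta$, and we regard $\PP_\lambda$-names as names for this quotient.
For $\eta,\lambda\in M$ and a list $L\in M$ of $\PP_\lambda$-names, the words \emph{over $G_\eta$} indicate that the notions of Subsection~\ref{subsec:priority} are applied in $V[G_\eta]$ to $M[G_\eta]$ and $\PP_\lambda/G_\eta$.
From now on the guide is always $\check\omega$.

\begin{lemma}\label{lem:projection}
Let $\eta\leq\xi\leq\lambda\leq\omega_2$ belong to $M$, and suppose that $G_\eta$ contains a good condition.
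Let $L\in M$ be a list of $\PP_\lambda$-names, and let $(p,n)$ be $L$-viable over $G_\eta$.
Then there is a list $L^*\in M$ of $\PP_\xi$-names such that:
\begin{enumerate}[label=(\arabic*)]
\item $(p\res\xi,n)$ is $L^*$-viable over $G_\eta$;
\item if $G_\xi\supseteq G_\eta$ contains $p\res\xi$ and a good condition, and $L^*$ is obeyed from $n$ in $V[G_\xi]$, then over $G_\xi$ the state $(p,n)$ is $L$-viable or has an $L$-cut.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l$ be the length of $L$.
Fix a run $p_j=\mathbf p(x\res j)$, $j\geq n$, where $\mathbf p\in M[G_\eta]$.

In $V[G_\xi]$, apply the construction preceding Lemma~\ref{lem:derived} to $\PP_\lambda/G_\xi$ and $L$, with the following data.
Let $\Gamma(s)=\{p\}\cap(\PP_\lambda/G_\xi)$ if $|s|=n$, and $\Gamma(s)=\emptyset$ otherwise.
Use a selector with $\nu(r,i,s,m)=\mathbf p(s\cat m)$ whenever $\mathbf p(s\cat m)$ is an extension of $r$ in $\PP_\lambda/G_\xi$ that forces $m\in\dot Z^i_s$.
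This description does not mention $x$, and its parameters have names in $M$.
So $M$ contains $\PP_\xi$-names for such a selector and for the resulting requirements $\widetilde E^1,\dots,\widetilde E^l$.
Let $L^*$ be the list of the latter names.

For (1), we check that $(p_j\res\xi:j\geq n)$ is a run.
It is predictable and decreasing.
Let $j\geq n$ be even, and let $G_\xi\supseteq G_\eta$ be any generic filter containing $p_{j+1}\res\xi$.
Then $p_n,\dots,p_{j+1}$ belong to $\PP_\lambda/G_\xi$, and they force over $V[G_\xi]$ whatever they forced over $V[G_\eta]$.
By the choice of the selector, for every $i\leq l$,
\[
\Gamma^i_k=\emptyset\quad(k<n),\qquad\Gamma^i_k=\{p_k\}\quad(n\leq k\leq j).
\]
For $n\leq k\leq j$, the condition $p_{j+1}$ extends $p_k$ and forces $x(j)\in\dot Z^i_{x\res j}\subseteq\dot Z^i_{x\res k}$.
Thus $x(j)\in E^i_k$ for all $k\leq j$, that is, $x$ meets $\widetilde E^i$ at $j$.

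For (2), let $i\leq l$ be largest such that $\widetilde E^1,\dots,\widetilde E^i$ are all valid.
Since $L^*$ is obeyed from $n$, and by (E4), we have $x(j)\in E^i_j$ for all $j\geq n$.
If $i=l$, then $(p,n)$ is $L$-viable by (E2).
Otherwise (E3) gives $n'\geq n$ and $r\in\Gamma^{i+1}_{n'}\subseteq\Gamma^i_{n'}$ forcing that the first $i+1$ members of $L$ are not all valid.
By (E1) and (E2), $(r,n')$ is a cut of $(p,n)$ at $i$.
\end{proof}

\begin{lemma}\label{lem:iteration}
Let $\eta\leq\lambda\leq\omega_2$ belong to $M$, let $q\in\PP_\eta$ be good, and let $\dot p,\dot n,\dot L$ be $\PP_\eta$-names.
Suppose $q$ forces that $\dot L\in M$ is a list of $\PP_\lambda$-names and that $(\dot p,\dot n)$ is $\dot L$-viable over $\dot G_\eta$.
Then there is a good $q^+\in\PP_\lambda$, with $q^+\res\eta=q$, forcing that $\dot p\in\dot G_\lambda$ and that $\dot L$ is obeyed from $\dot n$.
\end{lemma}

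\begin{proof}
We use induction on $\lambda\in M$, simultaneously for all the other data.
If $\eta=\lambda$, then all conditions of the run lie in $G_\eta$, and $q^+=q$ works.
Assume $\eta<\lambda$.

Let $\xi\in M$ with $\eta\leq\xi<\lambda$.
Apply the induction hypothesis for $\xi$ to names for $p\res\xi$, $n$ and the list $L^*$ of Lemma~\ref{lem:projection}.
For all data satisfying the hypotheses of the present lemma, this gives the following.
\begin{itemize}
\item[$(\dagger)$] There is a good $q'\in\PP_\xi$, with $q'\res\eta=q$, forcing that $\dot p\res\xi\in\dot G_\xi$ and that over $\dot G_\xi$ the state $(\dot p,\dot n)$ is $\dot L$-viable or has an $\dot L$-cut.
\end{itemize}

Suppose first that $\lambda=\xi+1$.
Take $q'$ as in $(\dagger)$ and work in $V[G_\xi]$, where $q'\in G_\xi$.
If $(p,n)$ is $L$-viable, let $(p',n',L')=(p,n,L)$.
Otherwise let $(p',n')$ be a cut at some $i$, and let $L'=L\res i$.
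In both cases $(p',n')$ is $L'$-viable.
Moreover, if $p'\in G_\lambda$ and $L'$ is obeyed from $n'$, then $p\in G_\lambda$ and $L$ is obeyed from $n$.

Evaluation of the last coordinate identifies forcing with $\PP_\lambda/G_\xi$ and forcing with $\SSS(f_\xi)$.
This map belongs to $M[G_\xi]$ and sends runs to runs.
Apply Lemma~\ref{lem:single} to $M[G_\xi]$ and the images of $L'$ and $(p',n')$.
Let $q^+$ be $q'$ followed by a name for the resulting condition.
It has the required properties.

Now suppose that $\lambda$ is a limit.
Choose $\eta=\xi_0<\xi_1<\cdots$ in $M$, cofinal in $M\cap\lambda$, and enumerate the dense open subsets of $\PP_\lambda$ in $M$ as $(D_k:k\in\omega)$.
In $V[G_\eta]$, let $(\dot R^i:i\in\omega)$ consist of $L$ followed by all $\PP_\lambda$-names in $M$ for requirements.

We construct good conditions $q_k\in\PP_{\xi_k}$, with $q_{k+1}\res\xi_k=q_k$, and $\PP_{\xi_k}$-names for positions $c_k=(p_k,n_k,\tau_k)$, such that $q_k$ forces that $c_k$ is viable over $G_{\xi_k}$.
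Start with $q_0=q$ and $c_0=(p,n,\tau_0)$, where $\tau_0$ is constantly $1$ and has the length of $L$.

Given $q_k$ and $c_k$, work in $V[G_{\xi_k}]$, where $q_k\in G_{\xi_k}$.
The trace of $D_k$ on $\PP_\lambda/G_{\xi_k}$ is dense and open.
By Lemma~\ref{lem:next}, finitely many moves, including an addition, lead from $c_k$ to a viable position $c'_k$ whose time is larger than $n_k$ and whose condition is in $D_k$.
Back in $V$, apply $(\dagger)$ to $q_k$ and to names for the state and the list of $c'_k$, with $\xi=\xi_{k+1}$.
This gives $q_{k+1}$.
Let $c_{k+1}=c'_k$ if this position is viable over $G_{\xi_{k+1}}$.
Otherwise let $c_{k+1}$ be obtained from $c'_k$ by the injury that a cut provides.

Put $q^+=\bigcup_kq_k$, extended trivially to $\lambda$.
We check that $q^+$ forces $p_k\in G_\lambda$ for every $k$.
Suppose that $r\leq q^+$ forces $p_k=\bar p$, where $\bar p\in M$.
For all $j\geq k$, $r$ forces $p_j\leq\bar p$ and $p_j\res\xi_j\in G_{\xi_j}$, so $r\res\xi_j$ forces $\bar p\res\xi_j\in G_{\xi_j}$.
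The iterands are separative, so the iteration is separative, and hence $r\res\xi_j\leq\bar p\res\xi_j$.
The support of $\bar p$ is contained in $M\cap\lambda$, so $r\leq\bar p$.

Let $G_\lambda$ be generic with $q^+\in G_\lambda$.
It contains $p$, and it contains $p_{k+1}\in D_k\cap M$ for all $k$, so it is $M$-generic.
It is also generic for each quotient $\PP_\lambda/G_{\xi_k}$, so all statements forced in the moves above are true in $V[G_\lambda]$.
By Lemma~\ref{lem:priority}, $M[G_\lambda]$ is good and $L$ is obeyed from $n$.
\end{proof}

\subsection{The final model}

\begin{thm}\label{thm:main}
Assume CH and $2^{\aleph_1}=\aleph_2$.
There is a proper, cardinal-preserving forcing extension in which $\mathfrak d=\aleph_1<\mathfrak c=\aleph_2$ and:
\begin{enumerate}[label=(\arabic*)]
\item there is an almost disjoint family $\mathcal A$ of cardinality $\aleph_1$ such that $\Psi(\mathcal A)$ is normal and not selectively (a);
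\item there is a normal almost disjoint family that is not soft.
\end{enumerate}
Consequently, if ZFC is consistent, then the statement that every normal $\Psi$-space has property (a) is independent of ZFC.
\end{thm}

\begin{proof}
Let $\mathcal A=\{a_\alpha:\alpha<\omega_1\}$ be the family of Lemma~\ref{lem:family}, and consider an iteration $\langle\PP_\xi,\SSS(\dot f_\xi):\xi<\omega_2\rangle$ as above.
By (F1) and (F2), it preserves cardinals and forces $\mathfrak d=\aleph_1$ and $\mathfrak c\leq\aleph_2$.
By the chain condition, every function from $\omega_1$ to $2$ in the final extension appears at an intermediate stage.
Each stage has at most $\aleph_2$ nice names for such functions, formed from a dense set of cardinality at most $\aleph_1$.
By the usual bookkeeping, we may choose the names $\dot f_\xi$ so that every $f:\omega_1\to2$ in the final extension $V[G]$ equals some $f_\xi$.

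By Lemma~\ref{lem:iterand}(1), $\mathcal A$ is normal in $V[G]$.
Jones' Lemma then gives $2^{\aleph_1}\leq\mathfrak c$, so $\mathfrak c=\aleph_2$.

\begin{claim}
In $V[G]$, for every sequence $(P_k:k\in\omega)$ in $\mathcal A^\perp$ there is $\delta<\omega_1$ such that
\[
P_k\cap\bigl(a_\delta\setminus x_\delta(k)\bigr)=\emptyset\qquad\text{for almost all }k.
\]
\end{claim}

\begin{proof}[Proof of the claim]
Put $W_s=\omega\setminus\bigcup_{k\leq|s|}P_k$.
This requirement is valid for every $x_\alpha$.

Let $\dot W$ be a name for it, and let $p$ be any condition forcing that $\dot W$ is a requirement valid for every $x_\alpha$.
In $V$, choose a submodel $M$ containing the iteration, $p$ and $\dot W$.
It is good by (A5).
The constant run shows that $(p,0)$ is viable for the empty list.
Lemma~\ref{lem:iteration}, with $\eta=0$ and $\lambda=\omega_2$, gives a good condition forcing $p\in\dot G$.
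This condition forces that $x_\delta$ eventually meets $\dot W$, where $\delta=M\cap\omega_1$.

By genericity, in $V[G]$ there are $\delta$ and $n$ such that $x_\delta$ meets $W$ at every $j\geq n$.
Let $k\geq n$.
Each element of $a_\delta\setminus x_\delta(k)$ equals $x_\delta(j)$ for an even $j\geq k$.
It belongs to $W_{x_\delta\res j}$, and therefore not to $P_k$.
\end{proof}

For $k\in\omega$, consider the open cover
\[
\mathcal U_k=\bigl\{\{a_\alpha\}\cup(a_\alpha\setminus x_\alpha(k)):\alpha<\omega_1\bigr\}\cup\bigl\{\{m\}:m\in\omega\bigr\}.
\]
The set $\omega$ is dense in $\Psi(\mathcal A)$, and its closed discrete subsets are the members of $\mathcal A^\perp$.
Suppose that $\Psi(\mathcal A)$ is selectively (a).
Partition the indices $k$ into infinitely many infinite sets, and apply the definition to each of the corresponding sequences of covers.
We obtain sets $P_k\in\mathcal A^\perp$ such that every point $a_\alpha$ belongs to $\St(P_k,\mathcal U_k)$ for infinitely many $k$.
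For these $k$, the set $P_k$ intersects $a_\alpha\setminus x_\alpha(k)$.
This contradicts the claim and proves (1).

Each family $\mathcal A_k=\{a_\alpha\setminus x_\alpha(k):\alpha<\omega_1\}$ is normal.
If all of them were soft, the witnesses $P_k$ would again contradict the claim.
This proves (2).

Property (a) implies its selective version, so $\Psi(\mathcal A)$ fails property (a) in $V[G]$.
On the other hand, if $\mathfrak d=\mathfrak c$, then every normal $\Psi$-space has property (a), by \cite{SV} or Theorem~\ref{thm:zfc}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} settles Problem~\ref{prob:SV}.
The space it provides is a separable normal Moore space, and so it is countably paracompact.
Together with Theorem~\ref{thm:zfc}, this shows that each statement in the following table is independent of ZFC.

\begin{center}
\begin{tabular}{@{}lcc@{}}
\toprule
\textbf{Statement} & \textbf{If $\mathfrak d=\mathfrak c$} & \textbf{In Theorem~\ref{thm:main}}\\
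\midrule
Normal $\Psi$-spaces have property (a) & True & False\\
Normal $\Psi$-spaces are selectively (a) & True & False\\
Normal almost disjoint families are soft & True & False\\
Countably paracompact $\Psi$-spaces have property (a) & True & False\\
Separable normal Moore spaces have property (a) & True & False\\
\bottomrule
\end{tabular}
\end{center}

The first three entries in the column $\mathfrak d=\mathfrak c$ follow already from the theorem of Szeptycki and Vaughan.

A $Q$-set of cardinality $\mathfrak d$ is necessary for a counterexample to Problem~\ref{prob:SV}, but our proof uses more than its existence.
The proof also depends on countable supports.
This leaves the following questions.

\begin{prob}\hfill
\begin{enumerate}[label=(\arabic*)]
\item If there is a $Q$-set of cardinality $\mathfrak d$, is there a normal $\Psi$-space without property (a)?
\item Is the existence of such a $\Psi$-space consistent with $\mathfrak d>\aleph_1$?
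\item If $\mathfrak d=\mathfrak c$, does every separable countably paracompact Moore space have property (a)?
\end{enumerate}
\end{prob}

\end{document}
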